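\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\mathord{{\rm d}}}}
\def\mR{{\mathbb R}}
\def\mZ{{\mathbb Z}}
\def\mT{{\mathbb T}}
\def\mP{{\mathbb P}}
\def\mQ{{\mathbb Q}}
\def\mE{{\mathbb E}}
\def\sL{{\mathscr L}}
\def\sR{{\mathscr R}}
\def\cI{{\mathcal I}}
\def\Var{{\rm Var}}
\def\div{{\rm div}\,}
\def\geq{\geqslant}
\def\leq{\leqslant}
\allowdisplaybreaks

\begin{document}
\title[Critical fractional diffusion in ergodic media]{Heat kernel asymptotics for critical fractional diffusion in ergodic media: a Novikov-type criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
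We determine the large time behavior of the heat kernel of $a\Delta^{1/2}+b\cdot\nabla$ with stationary ergodic coefficients. The drift may be large, unbounded and compressible, and no mixing is assumed. If $a\geq a_0>0$ is bounded and $\mathbb E e^{\lambda|b|^2}<\infty$ for some $\lambda>d/(2a_0^2)$, then the kernel is asymptotic in total variation to a stationary density times a Poisson kernel moving with a deterministic velocity. A Gaussian moment is the right condition: a velocity need not exist under smaller Gaussian moments when $d\geq2$, and our constant is optimal when $d=1$. For noise of any order $\alpha>1$, a velocity need not exist even for small bounded drifts.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $Z$ be the isotropic Cauchy process in $\mR^d$ and $\Delta^{\frac12}$ its generator. Its L\'evy density and heat kernel are
$$
J(z)=\frac{c_d}{|z|^{d+1}},\qquad \rho(t,x)=\frac{c_d\,t}{(|x|^2+t^2)^{\frac{d+1}2}},\qquad c_d=\pi^{-\frac{d+1}2}\Gamma(\tfrac{d+1}2).
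$$
Bogdan and Jakubowski \cite{BJ} showed that for $\alpha\in(1,2)$ a Kato class drift preserves the short time heat kernel bounds of $\Delta^{\frac\alpha2}$. At $\alpha=1$ the drift is no longer of lower order. Xie and Zhang \cite{XZ} treated this critical case. They constructed the heat kernel of
$$
\sL=a(t,x)\Delta^{\frac12}+b(t,x)\cdot\nabla
$$
for bounded H\"older coefficients and obtained Poisson-type bounds on bounded time intervals; see also \cite{CZ}.

These bounds leave open what the kernel looks like at large times. By scaling, this is a question about rapidly oscillating coefficients with a drift that never becomes small, and Levi's method does not reach it. The scale invariant theory gives H\"older estimates \cite{CV,Si} and, for divergence free drifts, upper bounds \cite{MM}. Homogenization is known for periodic coefficients \cite{CCKW,CGT}. In ergodic media there are results for certain operators without drift \cite{Sch,KKM} and for divergence free drifts \cite{CY}.

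The obstacle for a general drift is that the invariant measure of the environment seen from the particle is unknown. For nearest neighbor walks this obstacle is real: in ergodic environments even the directional zero--one law can fail \cite{ZM,BZZ,He}. In this paper we show that at the critical order ergodicity is enough, and we find how integrable the drift has to be.

Fix $0<a_0\leq a_1$. Let $\Omega$ be the set of continuous maps $\omega=(a,b):\mR^{1+d}\to[a_0,a_1]\times\mR^d$ that are Lipschitz in $x$ on compact sets, with the topology of local uniform convergence. Let $\mP$ be a probability measure on $\Omega$, invariant and ergodic under the group of shifts $\tau_{t,x}$. Time independent media are included. For a function $f$ on $\Omega$ we put $f(t,x):=f(\tau_{t,x}\omega)$; in particular $a$ and $b$ also denote the values of the coefficients at the origin.

For each $\omega$ the equation
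\begin{align}\label{SDE}
\dif X_t=b(t,X_t)\dif t+a(t,X_{t-})\dif Z_t
\end{align}
defines, up to an explosion time $\zeta$, a strong Markov process with generator $\sL$ (see \cite{IW}). Let $P_{r,t}(x,\cdot)$ be its transition kernel and $P^\omega,E^\omega$ its law and expectation when $X_0=0$. The environment seen from the particle is $\omega_t:=\tau_{t,X_t}\omega$.

\begin{theorem}\label{Main}
Assume that
\begin{align}\label{Nov}
\mE e^{\lambda|b|^2}<\infty\quad\mbox{for some }\lambda>\frac d{2a_0^2}.
\end{align}
Then $P^\omega(\zeta=\infty)=1$ for almost every $\omega$, and the following hold.
\begin{enumerate}[(i)]
\item (Invariant density) The process $\omega_t$ has exactly one invariant probability measure of the form $\mQ=m\mP$. Moreover $m>0$ almost surely, $\mQ|b|^2<\infty$, and
\begin{align}\label{Ent}
a_0\sqrt{2\mE[m\log m]}\leq\sqrt{d\,\Var_\mQ\, b}+\sqrt{\Var_\mQ\, a},
\end{align}
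where $\Var_\mQ\, b:=\mQ|b-\mQ b|^2$.
\item (Law of large numbers) If $f\in L^1(\mQ)$, then for almost every $\omega$,
$$
\frac1t\int_0^tf(s,X_s)\dif s\to\mQ f\quad P^\omega\mbox{-a.s.}
$$
\item (Invariance principle) Put $\bar a:=\mQ a$ and $\bar b:=\mQ b$. For almost every $\omega$, as $R\to\infty$, the process $(X_{Rt}/R)_{t\geq0}$ converges in law under $P^\omega$ to $(\bar bt+\bar aZ_t)_{t\geq0}$ in the Skorokhod topology.
\item (Heat kernel asymptotics) For almost every $\omega$ there are measures $\mu_t$ on $\mR^d$ with $\mu_rP_{r,t}=\mu_t$ for all $r\leq t$, and $\mu_t=m(t,x)\dif x$ for all integer and almost all real $t$, such that
\begin{align}\label{LLT}
\lim_{t\to\infty}\big\|P_{0,t}(0,\dif x)-\rho(\bar at,x-\bar bt)\mu_t(\dif x)\big\|_{\rm TV}=0.
\end{align}
\end{enumerate}
\end{theorem}

Condition \eqref{Nov} holds for every bounded drift, however large. It also holds for an ergodic Gaussian drift with any mean and any correlations, provided the covariance matrix of $b(0,0)$ has norm less than $a_0^2/d$. In terms of a transition density $p(t,x)$ of $X_t$, \eqref{LLT} says that
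$$
\int_{\mR^d}\big|p(t,x)-m(t,x)\rho(\bar at,x-\bar bt)\big|\dif x\to0
$$
along the times at which $\mu_t=m(t,x)\dif x$. We have not found these conclusions in the literature even for bounded drifts.

For $d=1$ and $a\equiv1$, \eqref{Nov} has the form and the constant $\frac12$ of Novikov's criterion \cite{No}, although Girsanov's theorem does not apply to \eqref{SDE}. In particular, the condition is much stronger than the polynomial moment conditions that are usual in homogenization. Our second result shows that this cannot be avoided, and that the order one is essential.

\begin{theorem}\label{Sharp}
Let $a\equiv1$. In each case below there is a smooth stationary ergodic drift with the stated properties.
\begin{enumerate}[(i)]
\item (Optimal constant) For $d\geq1$ and $0<\lambda<\frac12$: $\mE e^{\lambda|b|^2}<\infty$, and $\frac1t\int_0^t|b(s,X_s)|^2\dif s\to\infty$ almost surely. Thus the constant in \eqref{Nov} cannot be lowered when $d=1$.
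\item (Optimal order) For $d\geq2$ and $0<\lambda<\frac14$: $\mE e^{\lambda|b|^2}<\infty$, and $|X_t|/t\to\infty$ in probability.
\item (Higher order noise) For $d\geq2$, $\kappa\in(0,1)$, and $Z$ replaced by the isotropic $\alpha$-stable process with $\alpha\in(1,2]$: $b$ is independent of time, $|b|\leq2\kappa$, and $X_t/t$ converges in probability to two different constants along two sequences of times.
\end{enumerate}
Here probabilities are averaged over the environment.
\end{theorem}

\begin{remark}\rm
No Lipschitz constant enters any estimate; regularity is used only to define the process. For $d\geq2$ and $a\equiv1$, the best constant in \eqref{Nov} lies between $\frac12$ and $\frac d2$, and we do not determine it. We also make no claim of pointwise bounds in (iv). The examples in Theorem \ref{Sharp}(i), (ii) depend on time.
\end{remark}

The main step is \eqref{Ent}. For Brownian noise, a bound of this type follows by testing the Fokker--Planck equation with $\log m$ and using a logarithmic Sobolev inequality, when one is available (cf. \cite{BR}). At order one this fails, since the dissipation controls only half a derivative. We instead test the harmonic extension of the equation and then differentiate in the extension variable. All terms containing the undifferentiated velocity cancel, and what remains is a Littlewood--Paley square function in the sense of \cite{St}. Related ideas appear in the higher integrability of measures under differential constraints \cite{ADHRS}, and in the recent preprint \cite{Kr}, which uses an extension along lines to absorb a critical drift in Krylov's estimate.

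The passage from an invariant density to (ii) and (iii) follows Papanicolaou and Varadhan \cite{PV}. For (iv) we weight the path by its own jumps, which removes any need for regularity of $m$. The examples in Theorem \ref{Sharp}(i), (ii) combine iterated laminates, as in \cite{CFM}, with stopping at a square root boundary, as in \cite{Sh}.

Section 2 contains two lemmas on stationary fields, and Section 3 the entropy estimate. Theorems \ref{Main} and \ref{Sharp} are proved in Sections 4 and 5. Throughout, $C$ is a constant that may vary from line to line, $\|\cdot\|$ is the total variation norm, and $H(\mQ)$ is the relative entropy of $\mQ$ with respect to $\mP$.

\section{Preliminaries}

The kernel $\rho$ is harmonic in $(t,x)$. For any derivative $\p^j$ of order $j$,
\begin{align}\label{Poi}
\p_t\rho=\Delta^{\frac12}\rho,\qquad|\p^j\rho(t,x)|\leq C_jt^{-j}\rho(t,x),\qquad\rho(t,z)\leq tJ(z).
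\end{align}
The jump measure of $X$ has compensator $a(t,X_{t-})J(z)\dif z\dif t$. The operators
$$
T_tf(\omega):=E^\omega[f(\omega_t);t<\zeta]
$$
form a semigroup. Let $\cI$ be the $\sigma$-field of Borel sets invariant under all spatial shifts $\tau_{0,x}$. Then
\begin{align}\label{Inv}
\omega_t\in B\iff\tau_{t,0}\omega\in B,\qquad B\in\cI.
\end{align}

\begin{lemma}\label{Dual}
Let $g,g'\in L^1(\mP)$ be nonnegative with $(g\mP)T_u=g'\mP$. Then for each $r$, almost surely,
$$
\big(g(r,x)\dif x\big)P_{r,r+u}=g'(r+u,x)\dif x.
$$
\end{lemma}
\begin{proof}
We may take $r=0$. Let $f\geq0$ on $\Omega$ and $\phi\geq0$ on $\mR^d$. Shift the environment by $x$ and substitute $z=x+X_u$, so that $\tau_{0,-x}\omega=\tau_{-u,-z}\omega_u$. This gives
\begin{align*}
\mE\Big[f\int g(0,x)P_{0,u}\phi(x)\dif x\Big]&=\int\phi(z)\,\mE\big[g\,T_u(f\circ\tau_{-u,-z})\big]\dif z\\
&=\mE\Big[f\int\phi(z)g'(u,z)\dif z\Big].
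\end{align*}
Now let $\phi$ run over a countable determining family.
\end{proof}

\begin{lemma}\label{Erg}
Let $\bar p_t(x):=\rho(\bar at,x-\bar bt)$, where $\bar a>0$ and $\bar b\in\mR^d$. If $f\in L^1(\mP)$ and $0\leq\theta_1<\theta_2\leq2$, then almost surely
$$
\lim_{t\to\infty}\frac1{(\theta_2-\theta_1)t}\int_{\theta_1t}^{\theta_2t}\!\!\int_{\mR^d}\bar p_t(x)f(r,x)\dif x\dif r=\mE f.
$$
\end{lemma}
\begin{proof}
Wiener's ergodic theorem \cite{Kre} gives the limit of the part $|x|_\infty\leq2^kt$ for each $k$. To control the tails, let $S_k$ be the supremum over $t>0$ of the averages of $|f|$ on $[-2t,2t]\times[-2^kt,2^kt]^d$. Wiener's maximal inequality for the action $(r,x)\mapsto\tau_{2r,2^kx}$ gives
$$
\mP(S_k>2^{k/2})\leq C2^{-k/2}\mE|f|,
$$
with $C$ independent of $k$. Hence almost surely $S_k\leq2^{k/2}$ for large $k$. The region $2^{k-1}t<|x|_\infty\leq2^kt$ contributes at most $C2^{-k}S_k$, so the tails are small uniformly in $t$.
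\end{proof}

\section{An entropy estimate}

A Borel function $f$ on $\Omega$ is called a test function if $f(t,x)$ is $C^2$ and is bounded, together with its derivatives, uniformly in $\omega$. Differential operators act on $f$ through $f(t,x)$, evaluated at the origin.

\begin{proposition}\label{Key}
Let $\mQ$ be a probability measure on $\Omega$ that agrees with $\mP$ on $\cI$. Let $\eps\geq0$ and $\beta\in L^2(\mQ;\mR^d)$. Suppose that for all test functions $f$,
\begin{align}\label{FP}
\mQ\big[\p_tf+a\Delta^{\frac12}f+\beta\cdot\nabla f\big]=\eps(\mQ f-\mE f).
\end{align}
Then
$$
a_0\sqrt{2H(\mQ)}\leq\sqrt{d\,\Var_\mQ\,\beta}+\sqrt{\Var_\mQ\, a}.
$$
\end{proposition}
\begin{proof}
(1) {\it Extension.} Fix $\eta>0$ and put $\Pi_\eta f:=\int\rho(\eta,x)f(0,x)\dif x$. If $\mP(B)=0$, then $\{\Pi_\eta1_B>0\}$ is a $\mP$-null set in $\cI$, hence $\mQ$-null. So the measures $f\mapsto\mQ[g\,\Pi_\eta f]$, for $g=1,a,\beta,|\beta|^2$, have densities $M^0,A^0,F^0,G^0$ with respect to $\mP$.

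Let $\kappa(t):=\eta/(\pi(t^2+\eta^2))$. For $y\geq0$ define
$$
M(t,x,y):=\iint\kappa(t-s)\rho(y+\eta,x-z)M^0(s,z)\dif s\dif z,
$$
and define $A,F,G$ in the same way. Almost surely these fields are smooth and harmonic in $(x,y)$. They are stationary in $(t,x)$. We have $\mE M=1$ and $\mE G=\mQ|\beta|^2$, and $M>0$ by ergodicity. Also $a_0M\leq A\leq a_1M$ and $|F|^2\leq MG$.

By \eqref{Poi} and the Cauchy--Schwarz inequality, all derivatives satisfy
$$
|\p^jM|+|\p^jA|\leq CM,\qquad|\p^jF|^2\leq CMG,
$$
where $C$ depends on $j$ and $\eta$. Consequently every integrand below, and each derivative of it that we use, is bounded by $C(1+M+G)$. This justifies differentiating under $\mE$ in $y$, and integrating by parts under $\mE$ in $(t,x)$.

Apply \eqref{FP} to the test function $\iint\kappa(t)\rho(y+2\eta,x)f(t,x)\dif t\dif x$, with $f$ bounded and Borel. Since $\Delta^{\frac12}\rho(y,\cdot)=\p_y\rho(y,\cdot)$, we obtain
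\begin{align}\label{Ext}
\p_yA=\p_tM+\div F+\eps(M-1).
\end{align}
Here $\nabla$ and ${\rm div}$ act in $x$. We write $D:=(\nabla,\p_y)$, $v:=F/M$ and $w:=A/M\geq a_0$.

(2) {\it Three square functions.} For $\delta\in(0,1)$ define $\Phi$ on $[0,\infty)$ by
$$
\Phi(1)=0,\qquad\Phi'(s)=\log\frac{s+\delta}{1+\delta s}.
$$
Then $\Phi$ is Lipschitz and $\Phi''=(1-\delta^2)/((s+\delta)(1+\delta s))\in(0,1/s)$. As $\delta\downarrow0$, $\Phi(s)$ increases to $s\log s-s+1$. The function $\Psi(s):=(s-1)\Phi'(s)$ is convex, because
$$
\Psi''=\Phi''\Big(2-\frac{s-1}{s+\delta}-\frac{\delta(s-1)}{1+\delta s}\Big)\geq0.
$$
Put
$$
h(y):=\mE\Phi(M),\quad k(y):=\mE[M|v-\mQ\beta|^2],\quad l(y):=\mE[M(w-\mQ a)^2].
$$
By Jensen's inequality, $0\leq k\leq\Var_\mQ\,\beta$ and $0\leq l\leq\Var_\mQ\, a$. Since $M$ and $Mv$ are harmonic, the Laplacian of $M|v-\mQ\beta|^2$ in $(x,y)$ equals $2M|Dv|^2$, and similarly for $w$. Laplacians in $x$ have mean zero, so
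$$
h''=\mE[\Phi''(M)|DM|^2],\qquad k''=2\mE[M|Dv|^2],\qquad l''=2\mE[M|Dw|^2].
$$
As $y\to\infty$, the mean ergodic theorem shows that $M$ converges in $L^1(\mP)$ to its conditional expectation given $\cI$. This equals $1$ because $\mQ=\mP$ on $\cI$. Thus $h(\infty)=0$. All three functions are bounded and convex, and therefore
\begin{align}\label{LP}
\int_0^\infty yh''\dif y=h(0),\quad\int_0^\infty yk''\dif y\leq\Var_\mQ\,\beta,\quad\int_0^\infty yl''\dif y\leq\Var_\mQ\, a.
\end{align}

(3) {\it The cancellation.} Multiply \eqref{Ext} by $\Phi'(M)$ and take expectations:
$$
\mE[\Phi'(M)\p_yA]=\mE[\Phi'(M)\div F]+\eps\,\mE\Psi(M).
$$
The last term is nonincreasing in $y$, by Jensen's inequality and the semigroup property of $\rho$. Differentiate in $y$, use $\p_y^2A=-\Delta_xA$, and integrate by parts in $x$. We get
\begin{align}\label{Diff}
\mE[\Phi''(M)\,DM\cdot DA]\leq\mE\big[\Phi''(M)(\p_yM\,\div F-\nabla M\cdot\p_yF)\big].
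\end{align}
Now substitute $F=Mv$. The two terms $\p_yM\,v\cdot\nabla M$ cancel, and
$$
\p_yM\,\div F-\nabla M\cdot\p_yF=M(\p_yM\,\div v-\nabla M\cdot\p_yv)\leq\sqrt d\,M|DM||Dv|.
$$
On the other side,
$$
DM\cdot DA\geq a_0|DM|^2-M|DM||Dw|.
$$
Insert both bounds in \eqref{Diff}, and use the Cauchy--Schwarz inequality together with $M^2\Phi''(M)\leq M$. The result is
$$
a_0\sqrt{2h''}\leq\sqrt{d\,k''}+\sqrt{l''}.
$$
By Minkowski's inequality in $L^2(y\dif y)$ and \eqref{LP},
$$
a_0\sqrt{2h(0)}\leq\sqrt{d\,\Var_\mQ\,\beta}+\sqrt{\Var_\mQ\, a}.
$$
Letting $\delta\downarrow0$ gives the desired bound for the measure $M(0,0,0)\mP$. This measure converges weakly to $\mQ$ as $\eta\downarrow0$, and $H$ is weakly lower semicontinuous.
\end{proof}

\section{Proof of Theorem \ref{Main}}

We assume \eqref{Nov} in this section. For $\eps>0$ put
$$
\mQ_\eps:=\eps\int_0^\infty e^{-\eps t}\,\mP T_t\,\dif t.
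$$

\begin{lemma}\label{Unif}
We have $P^\omega(\zeta=\infty)=1$ almost surely, and $\sup_{\eps>0}H(\mQ_\eps)<\infty$.
\end{lemma}
\begin{proof}
Let $X^n$ be the global solution of \eqref{SDE} with the bounded drift $b_n:=b/(1\vee(|b|/n))$. Define $\mQ_{n,\eps}$ from $X^n$ as above. It agrees with $\mP$ on $\cI$ by \eqref{Inv}, and It\^o's formula gives \eqref{FP} with $\beta=b_n$.

Put $q:=\mQ_{n,\eps}|b_n|^2<\infty$. The variational formula for entropy and Proposition \ref{Key} give
$$
\lambda q-\log\mE e^{\lambda|b|^2}\leq H(\mQ_{n,\eps})\leq\frac{(\sqrt{dq}+a_1)^2}{2a_0^2}.
$$
Since $\lambda>d/(2a_0^2)$, both $q$ and $H(\mQ_{n,\eps})$ are bounded uniformly in $n$ and $\eps$.

On each compact subinterval of $[0,\zeta)$ we have $X^n=X$ for large $n$. By Fatou's lemma,
$$
\mE E^\omega\int_0^\zeta e^{-t}|b(t,X_t)|^2\dif t<\infty.
$$
As $a$ is bounded, neither integral in \eqref{SDE} can then blow up in finite time. So $\zeta=\infty$. It follows that $\mQ_{n,\eps}\to\mQ_\eps$ in total variation, and the entropy bound passes to the limit.
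\end{proof}

\begin{lemma}\label{Pos}
If a probability measure $\mQ'=m'\mP$ is invariant for $T_t$, then $\mQ'=\mP$ on $\cI$ and $m'>0$ almost surely.
\end{lemma}
\begin{proof}
By \eqref{Inv}, $\mE[m'|\cI]$ is invariant under time shifts. By ergodicity it equals $1$, which is the first claim.

Let $B:=\{m'=0\}$ and $g:=\int_0^\infty e^{-t}T_t1_B\dif t$. Started from $\mQ'$, the process $\omega_t$ spends zero time in $B$. By the strong Markov property, $g(\omega_r)=0$ at every jump time $r$ of $X$. The compensation formula then gives
$$
\mQ'\Big[\int g(0,z)J(z)\dif z\Big]=0.
$$
Hence the set $\{g(0,z)=0\mbox{ for a.e. }z\}\in\cI$ has full measure under $\mQ'$, and so under $\mP$. Thus $\mE g=0$, and $\mQ_\eps(B)=0$ for every $\eps$.

As $\eps\to\infty$, $\mQ_\eps\to\mP$ weakly. The densities are uniformly integrable by Lemma \ref{Unif}, so the convergence holds on every Borel set. Therefore $\mP(B)=0$.
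\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
(1) {\it Parts (i) and (ii).} By Lemma \ref{Unif}, the densities of $\mQ_\eps$ converge weakly in $L^1(\mP)$ along a sequence $\eps\downarrow0$. Call the limit $m$, and let $\mQ:=m\mP$. Then $H(\mQ)<\infty$, and so $\mQ|b|^2<\infty$ by \eqref{Nov}. Since $\|\mQ_\eps T_t-\mQ_\eps\|\to0$, the measure $\mQ$ is invariant. By Lemma \ref{Pos}, $m>0$ and $\mQ=\mP$ on $\cI$. It\^o's formula gives \eqref{FP} with $\eps=0$ and $\beta=b$, and \eqref{Ent} follows from Proposition \ref{Key}.

If the stationary process $\omega_t$ were not ergodic, conditioning $\mQ$ on a nontrivial invariant set would contradict Lemma \ref{Pos}. Birkhoff's theorem now gives (ii), and also the uniqueness in (i).

(2) {\it Part (iii).} Let $\Theta_t:=\int_0^ta(s,X_s)\dif s$ and $Y_t:=\int_0^ta(s,X_{s-})\dif Z_s$. For each $\xi$, the process $\exp(i\xi\cdot Y_t+|\xi|\Theta_t)$ is a martingale. By a time change, $Y_t=\widetilde Z_{\Theta_t}$ for a Cauchy process $\widetilde Z$. Thus
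$$
\frac{X_{Rt}}R=\frac1R\int_0^{Rt}b(s,X_s)\dif s+\widetilde Z^R\Big(\frac{\Theta_{Rt}}R\Big),\qquad\widetilde Z^R(t):=\frac{\widetilde Z_{Rt}}R.
$$
The process $\widetilde Z^R$ has the law of $Z$. By (ii), the first term tends to $\bar bt$ and the clock tends to $\bar at$, locally uniformly and almost surely. This proves (iii).

(3) {\it Preparation for (iv).} For $k\in\mZ$ and $k\leq t<k+1$, put $\mu_t:=(m(k,x)\dif x)P_{k,t}$. By Lemma \ref{Dual} and Fubini's theorem, these measures have the properties stated before \eqref{LLT}. By stationarity, almost surely there is no explosion from $(k,x)$ for a.e. $x$. Hence there is none from $(t,x)$ for $\mu_t$-a.e. $x$.

Since $\mQ$ is invariant and equivalent to $\mP$, we can write $\mP T_u=g_u\mP$. Apply the mean ergodic theorem to the adjoint of $T_u$ and the function $1/m\in L^1(\mQ)$. It gives
\begin{align}\label{Mean}
m_S:=\frac1S\int_0^Sg_u\dif u\to m\quad\mbox{in }L^1(\mP)\mbox{ as }S\to\infty.
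\end{align}

From now on $\omega$ is fixed in a set of full measure. Let $\nu_t:=P_{0,t}(0,\cdot)$ and $\bar p_t(x):=\rho(\bar at,x-\bar bt)$. For a rational $\delta\in(0,\frac12)$ let $I:=[(1-\delta)t,t]$. Constants below do not depend on $\delta$.

(4) {\it Smoothing by a jump.} Let $\psi:=\rho(\delta^2t,\cdot)/J$, with $\psi(0):=0$. Then $\psi\leq\delta^2t$ by \eqref{Poi}. Define
$$
W:=\frac1{\delta t}\sum_{r\in I}\frac{\psi(X_r-X_{r-})}{a(r,X_{r-})}.
$$
The compensator of this sum is deterministic. We find $E^\omega W=1$ and $E^\omega(W-1)^2\leq\delta/a_0$. By the strong Markov property and the compensation formula, for bounded $f$,
$$
E^\omega[Wf(X_t)]=\frac1{\delta t}\int_I\big(\nu_r*\rho(\delta^2t,\cdot)\big)P_{r,t}f\,\dif r.
$$
For fixed $r/t$, part (iii) and Scheff\'e's lemma show that $(\nu_r-\bar p_r)*\rho(\delta^2t,\cdot)\to0$ in $L^1(\mR^d)$. Also, by \eqref{Poi}, $\bar p_r*\rho(\delta^2t,\cdot)$ is within $C\delta$ of $\bar p_t$ in $L^1(\mR^d)$ for $r\in I$. Therefore
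\begin{align}\label{S1}
\limsup_{t\to\infty}\Big\|\nu_t-\frac1{\delta t}\int_I(\bar p_t\dif x)P_{r,t}\dif r\Big\|\leq C\sqrt\delta.
\end{align}

(5) {\it Local equilibrium.} Write $[\nu-\nu']_+:=\sup_{0\leq f\leq1}(\nu f-\nu'f)$. This quantity is subadditive, and it does not increase when $P_{r,t}$ is applied to both measures. Put
$$
\gamma_L(\omega):=\sup_{t\geq L}E^\omega\Big[1\wedge\sup_{u\leq\delta t}\frac{|X_u|}t\Big].
$$
By (iii), as $L\to\infty$, $\gamma_L$ decreases almost surely to a constant $c(\delta)$, and $c(\delta)\to0$ as $\delta\to0$.

Since $|\nabla\log\bar p_t|\leq C/t$, we have $\bar p_t(x)-\bar p_t(z)\leq C\bar p_t(x)(1\wedge|z-x|/t)$. Hence, for any measure $\mu$ with $\mu(\bar p_t)<\infty$, for $t\geq L$ and $r\leq r'\leq r+\delta t$,
\begin{align}\label{Move}
\big[(\bar p_t\mu)P_{r,r'}-\bar p_t\cdot(\mu P_{r,r'})\big]_+\leq C\int\bar p_t(x)\gamma_L(r,x)\mu(\dif x).
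\end{align}
Fix $S$. In the integral in \eqref{S1}, discard the times $r>t-S$; their total weight is $S/(\delta t)$. For the remaining $r$, apply \eqref{Move} with $\mu=\dif x$ and $r'=r+u$, and average over $u\in[0,S]$. By Lemma \ref{Dual}, $(\dif x)P_{r,r+u}=g_u(r+u,x)\dif x$ for a.e. $(r,u)$. So, up to the error in \eqref{Move}, the remaining measure is at most
$$
\frac1{\delta t}\int_I\big(\bar p_t(x)m_S(r',x)\dif x\big)P_{r',t}\dif r'.
$$
Now use $m_S\leq m+|m_S-m|$. To the part containing $m$, apply \eqref{Move} again, with $\mu=\mu_{r'}$ on the interval $[r',t]$. It becomes $\bar p_t\mu_t$. All the errors are averages of the form covered by Lemma \ref{Erg}, and we obtain
$$
\limsup_{t\to\infty}\,[\nu_t-\bar p_t\mu_t]_+\leq C\sqrt\delta+C\,\mE[(1+m)\gamma_L]+\mE|m_S-m|.
$$
Let $L,S\to\infty$ through the integers, use \eqref{Mean}, and then let $\delta\to0$. This gives
\begin{align}\label{S2}
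[\nu_t-\bar p_t\mu_t]_+\to0.
\end{align}

(6) {\it Total mass.} By \eqref{Poi}, $|\sL\bar p_t|\leq C(1+|b|)\bar p_t/t$. Apply It\^o's formula to the fixed function $\bar p_t$ on $[t,r]$, and integrate the starting point against $\mu_t$:
$$
\mu_t(\bar p_t)\leq\mu_r(\bar p_t)+\frac Ct\int_t^r\mu_s\big((1+|b(s,\cdot)|)\bar p_t\big)\dif s.
$$
Average over $r\in[t,(1+\delta)t]$ and use Lemma \ref{Erg}. We get
$$
\limsup_{t\to\infty}\mu_t(\bar p_t)\leq1+C\delta(1+\mQ|b|)
$$
for every $\delta$. Since
$$
\|\nu_t-\bar p_t\mu_t\|=2[\nu_t-\bar p_t\mu_t]_++\mu_t(\bar p_t)-1,
$$
this and \eqref{S2} prove \eqref{LLT}.
\end{proof}

\section{Proof of Theorem \ref{Sharp}}

Let $\mT=\mR/2\pi\mZ$, with normalized Lebesgue measure. We call a pair of smooth functions $(m,\beta)$ on $[0,1]\times\mT$ admissible if $m>0$,
$$
\p_tm+\p_x(\beta m)=\Delta^{\frac12}m,
$$
and $(m,\beta)=(1,0)$ for $t$ near $0$ and $1$. In that case $m(t,\cdot)$ is the density of the one-dimensional process with drift $\beta$ and uniform initial law. This follows by pairing the equation with smooth solutions of the backward equation.

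Let $\gamma=\gamma(t,m,\beta)$ be a smooth function on $[0,1]\times(0,\infty)\times\mR$ with values in $[0,\frac12]$, vanishing for $t$ near $0$ and $1$. For continuous $G$ put
$$
\sR G(t,m,\beta):=\int_\mT G\Big(t,\ m(1+\gamma\cos\vartheta),\ \beta-\frac{\gamma\sin\vartheta}{1+\gamma\cos\vartheta}\Big)\dif\vartheta.
$$

\begin{lemma}\label{Lam}
If $(m,\beta)$ is admissible, there are admissible pairs $(m^N,\beta^N)$ such that for every continuous $G$,
$$
\iint G(t,m^N,\beta^N)\dif x\dif t\to\iint\sR G(t,m,\beta)\dif x\dif t.
$$
\end{lemma}
\begin{proof}
Let $\psi$ solve $\p_t\psi+\beta\p_x\psi=0$ with $\psi(0,x)=x$. Then $\p_x\psi>0$ and $\psi-x$ is periodic. Evaluate $\gamma$ at $(t,m,\beta)$, and for large integers $N$ put
$$
g:=\frac{\gamma m}{N\p_x\psi}\sin N\psi,\qquad m^N:=m+\p_xg,\qquad m^N\beta^N:=m\beta-\p_tg+\Delta^{\frac12}g.
$$
The equation then holds exactly.

For smooth $q$ and $j\geq0$, integration by parts shows that the Fourier coefficient of $qe^{iN\psi}$ at frequency $-j$ is $O((N+j)^{-4})$. On nonnegative frequencies $\Delta^{\frac12}=i\p_x$. Hence $\Delta^{\frac12}g=-\gamma m\sin N\psi+O(1/N)$, and, uniformly,
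\begin{align*}
m^N&=m(1+\gamma\cos N\psi)+O(1/N),\\
m^N\beta^N&=m\beta(1+\gamma\cos N\psi)-\gamma m\sin N\psi+O(1/N).
\end{align*}
So the pair is admissible for large $N$. The limit follows from the equidistribution of $N\psi$ modulo $2\pi$.
\end{proof}

\begin{lemma}\label{Tow}
Let $0<\lambda<\frac12$. There are admissible pairs for which $\iint e^{\lambda\beta^2}$ stays bounded and $\iint m\beta^2$ is arbitrarily large. If $\lambda<\frac14$, the same holds with $\iint m\sqrt{\log(2+m)}$ in place of $\iint m\beta^2$.
\end{lemma}
\begin{proof}
Let $q=1$ for the first claim and $q=\frac12$ for the second, and fix $p\in(2\lambda,q)$. For a large $s_0$ and a small $\eps$, put
$$
s:=2s_0+\log m,\qquad Y:=s-\lambda\beta^2,\qquad\gamma:=\frac{\eps\,\phi(t)\chi(Y-s_0)}{\sqrt{1+\beta^2}}.
$$
Here $\phi\in C_c^\infty((0,1);[0,1])$ equals $1$ on $[\frac13,\frac23]$. The function $\chi:\mR\to[0,1]$ is smooth, nondecreasing, and positive exactly on $(0,\infty)$.

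For fixed $t$, $\sR$ is the transition operator of a Markov chain $(m_n,\beta_n)$, which we start at $(1,0)$. The sequence $m_n$ is a martingale. One step changes $Y$ by at most $C\eps\leq1$, and the chain stops moving once $Y\leq s_0$. Thus $Y_n\geq s_0-1>0$, and
\begin{align}\label{Bd}
e^{\lambda\beta_n^2}\leq e^{2s_0}m_n.
\end{align}

Take $t\in[\frac13,\frac23]$. Let $\mathbf E$ be the expectation for the chain tilted by $m_n$, under which each angle has conditional density $1+\gamma\cos\vartheta$. The increments $s'-s$ and $\beta'-\beta$ in one step are at most $2\gamma$ in size, and their conditional moments are
\begin{gather*}
\mathbf E(s'-s)=\tfrac14\gamma^2+O(\gamma^3),\qquad\mathbf E(\beta'-\beta)=0,\\
\mathbf E(\beta'-\beta)^2=\tfrac12\gamma^2+O(\gamma^3).
\end{gather*}
Consider $U:=s^{p-1}Y=s^p-\lambda\beta^2s^{p-1}$. Where $\gamma>0$ we have $s>s_0$ and $\lambda\beta^2<s$. There
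$$
ps^{p-1}\leq\p_sU\leq Cs^{p-1},\qquad\p_\beta^2U=-2\lambda s^{p-1},
$$
and all other derivatives of order two or three are $O(s^{p-\frac32})$ within one step. Taylor's formula gives
$$
\mathbf E(U'-U)\geq\gamma^2s^{p-1}\Big(\frac p4-\frac\lambda2-C\eps-Cs_0^{-\frac12}\Big)\geq c\gamma^2s^{p-1},
$$
with $c>0$, once $\eps$ and $s_0$ are suitably chosen.

We claim that $\sup_n\mathbf Es_n^q=\infty$. Suppose not. Since $0\leq U_n\leq s_n^p$, $U_n$ is then a uniformly integrable submartingale. It converges to a limit with $\mathbf EU_\infty\geq U_0=(2s_0)^p$, and $\sum\gamma_n^2s_n^{p-1}<\infty$ almost surely. By Fatou's lemma, $s_n$ is almost surely bounded along a subsequence. Along it $\beta_n$ is bounded and $\gamma_n\to0$, so $\limsup Y_n\leq s_0$. As $U_n\leq Y_n^p$, we get $U_\infty\leq s_0^p$, a contradiction.

The moment formulas also give $\mathbf E\beta_n^2\geq\mathbf Es_n-2s_0$, and clearly $\sqrt s\leq\sqrt{2s_0}+\sqrt{\log(2+m)}$. Hence $\int_0^1\sR^nG(t,1,0)\dif t$ is unbounded in $n$ for $G=m\beta^2$ when $q=1$, and for $G=m\sqrt{\log(2+m)}$ when $q=\frac12$. By \eqref{Bd}, it is at most $e^{2s_0}$ for $G=e^{\lambda\beta^2}$.

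Finally, by induction on $n$, Lemma \ref{Lam} gives admissible pairs for which $\iint G(t,m,\beta)$ is as close as we wish to $\int_0^1\sR^nG(t,1,0)\dif t$, for finitely many $G$ at once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}]
(1) {\it Part (i).} For $j\geq1$, take admissible pairs $(m^j,\beta^j)$ from Lemma \ref{Tow} with $\iint m^j(\beta^j)^2\geq2^j$. Put $B^j:=(\beta^j,0,\dots,0)$. Let $j_k$, $U_k$ $(k\in\mZ)$ and $V$ be independent, with $\mP(j_k=j)=2^{-j}$, $U_k$ uniform on $\mT$, and $V$ uniform on $[0,1]$. Define
\begin{align}\label{Env}
b(t,x):=B^{j_k}(t+V-k,\,x_1+U_k)\qquad\mbox{for }k\leq t+V<k+1.
\end{align}
This drift is smooth, stationary and ergodic, and $\mE e^{\lambda|b|^2}<\infty$. It is bounded on bounded time intervals, so there is no explosion.

At the beginning of the $k$-th time block, $k\geq1$, the point $X^1+U_k$ is uniform on $\mT$ and independent of $j_k$ and of the past. The integrals of $|b(s,X_s)|^2$ over these blocks are therefore independent and identically distributed. Their mean is $\sum_j2^{-j}\iint m^j(\beta^j)^2=\infty$. The strong law of large numbers proves (i).

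(2) {\it Part (ii).} Choose $\lambda'\in(\lambda,\frac14)$. Apply Lemma \ref{Tow} with $\lambda'$ to get pairs with $\iint m^j\sqrt{\log(2+m^j)}\geq2^j$. Use \eqref{Env} with
$$
B^j:=\big(\beta^j,\ c\sqrt{\log(2+m^j)},\ 0,\dots,0\big),\qquad c>0,\quad\lambda c^2=1-\lambda/\lambda'.
$$
Since $\iint(2+m^j)=3$, H\"older's inequality shows that $\iint e^{\lambda|B^j|^2}$ is bounded in $j$. The argument of step (1) now gives $\frac1t\int_0^tb_2(s,X_s)\dif s\to\infty$ almost surely. The law of $Z_t/t$ does not depend on $t$, so (ii) follows.

(3) {\it Part (iii).} Let $L_n$ increase very fast, with the numbers $1/L_n$ rationally independent. Put $w_n:=4^{-n}L_n$, $t_n:=nL_n$ and $c_n:=(-1)^n$. Let $\chi_n:\mR\to[0,1]$ be smooth and $L_n$-periodic, equal to $1$ on $[0,w_n]$, and supported in $[-w_n,2w_n]+L_n\mZ$. With independent $U_n$ uniform on $[0,L_n]$, define $\xi_n(x):=x_1-c_nx_2+U_n$ and
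$$
\beta_0:=0,\qquad\beta_n:=c_n\chi_n(\xi_n)+(1-\chi_n(\xi_n))\beta_{n-1}.
$$
The support of $\chi_k(\xi_k)$ meets the ball of radius $R$ about the origin with probability at most $3\cdot4^{-k}+4R/L_k$. So $\beta_n$ is eventually constant in $n$ on each compact set. Its limit $\beta$ is smooth, stationary and ergodic, and $|\beta|\leq1$. Put $b:=\kappa(\beta,1,0,\dots,0)$.

Consider the event that $\sup_{t\leq t_n}|Z_t|\leq w_n/8$ and that $\beta=\beta_n$ on the ball of radius $3t_n$. Since $\alpha>1$, its probability tends to $1$ if $L_n$ grows fast enough. On this event $X$ stays in that ball up to time $t_n$. The function
$$
\eta_t:=\xi_n(X_t)-(Z^1_t-c_nZ^2_t)
$$
is then absolutely continuous, with derivative $\kappa(\beta_n(X_t)-c_n)$. This derivative vanishes whenever $\eta_t\in[w_n/4,3w_n/4]+L_n\mZ$. Hence $\eta$ cannot cross any of these intervals, and
$$
|X^1_{t_n}-c_nX^2_{t_n}|\leq2L_n=o(t_n).
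$$
Also $X^2_t/t\to\kappa$ in probability, and the remaining coordinates are $o(t)$ in probability. Thus $X_{t_n}/t_n$ tends in probability to $\kappa(1,1,0,\dots,0)$ along even $n$, and to $\kappa(-1,1,0,\dots,0)$ along odd $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADHRS} A. Arroyo-Rabasa, G. De Philippis, J. Hirsch, F. Rindler and A. Skorobogatova: Higher integrability for measures satisfying a PDE constraint. arXiv:2106.03077.

\bibitem{BR} V. I. Bogachev and M. R\"ockner: Regularity of invariant measures on finite and infinite dimensional spaces and applications. J. Funct. Anal. 133 (1995), 168--223.

\bibitem{BJ} K. Bogdan and T. Jakubowski: Estimates of heat kernel of fractional Laplacian perturbed by gradient operators. Comm. Math. Phys. 271 (2007), 179--198.

\bibitem{BZZ} M. Bramson, O. Zeitouni and M. P. W. Zerner: Shortest spanning trees and a counterexample for random walks in random environments. Ann. Probab. 34 (2006), 821--856.

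\bibitem{CV} L. Caffarelli and A. Vasseur: Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation. Ann. of Math. 171 (2010), 1903--1930.

\bibitem{CCKW} X. Chen, Z.-Q. Chen, T. Kumagai and J. Wang: Periodic homogenization of non-symmetric L\'evy-type processes. arXiv:2007.03388.

\bibitem{CY} X. Chen and K. Yin: Stochastic homogenization of stable-like processes with divergence free drifts. arXiv:2505.15300.

\bibitem{CZ} Z.-Q. Chen and X. Zhang: Heat kernels for time-dependent non-symmetric stable-like operators. J. Math. Anal. Appl. 465 (2018), 1--21.

\bibitem{CGT} A. Ciomaga, D. Ghilli and E. Topp: Periodic homogenization for weakly elliptic Hamilton--Jacobi--Bellman equations with critical fractional diffusion. arXiv:2002.09252.

\bibitem{CFM} S. Conti, D. Faraco and F. Maggi: A new approach to counterexamples to $L^1$ estimates. Arch. Ration. Mech. Anal. 175 (2005), 287--300.

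\bibitem{He} H. Heil: A stationary, mixing and perturbative counterexample to the 0-1-law for random walk in random environment in two dimensions. Electron. J. Probab. 18 (2013), no. 1, 1--33.

\bibitem{IW} N. Ikeda and S. Watanabe: Stochastic Differential Equations and Diffusion Processes. 2nd ed., North-Holland, 1989.

\bibitem{KKM} T. Klimsiak, T. Komorowski and L. Marino: Homogenization of stable-like operators with random, ergodic coefficients. arXiv:2402.04752.

\bibitem{Kre} U. Krengel: Ergodic Theorems. De Gruyter, 1985.

\bibitem{Kr} Krylov estimates for kinetic pure-jump It\^o processes. Preprint, arXiv:2612.43369.

\bibitem{MM} Y. Maekawa and H. Miura: Upper bounds for fundamental solutions to non-local diffusion equations with divergence free drift. J. Funct. Anal. 264 (2013), 2245--2268.

\bibitem{No} A. A. Novikov: On an identity for stochastic integrals. Theory Probab. Appl. 17 (1972), 717--720.

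\bibitem{PV} G. C. Papanicolaou and S. R. S. Varadhan: Diffusions with random coefficients. In: Statistics and Probability: Essays in Honor of C. R. Rao, North-Holland, 1982, 547--552.

\bibitem{Sch} R. W. Schwab: Stochastic homogenization for some nonlinear integro-differential equations. Comm. Partial Differential Equations 38 (2013), 171--198.

\bibitem{Sh} L. A. Shepp: A first passage problem for the Wiener process. Ann. Math. Statist. 38 (1967), 1912--1914.

\bibitem{Si} L. Silvestre: On the differentiability of the solution to the Hamilton--Jacobi equation with critical fractional diffusion. Adv. Math. 226 (2011), 2020--2039.

\bibitem{St} E. M. Stein: Singular Integrals and Differentiability Properties of Functions. Princeton University Press, 1970.

\bibitem{XZ} L. Xie and X. Zhang: Heat kernel estimates for critical fractional diffusion operators. Studia Math. 224 (2014), 221--263.

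\bibitem{ZM} M. P. W. Zerner and F. Merkl: A zero-one law for planar random walks in random environment. Ann. Probab. 29 (2001), 1716--1732.

\end{thebibliography}
\end{document}
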